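\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\BCI}{\mathsf{BCI}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\key}[1]{\mathsf{#1}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\dep}{\operatorname{dep}}

\title[Admissible rules of BCI]{Undecidability of admissible rules in BCI
and in multiplicative linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that admissibility of rules in $\BCI$, the implicational fragment of
linear logic, is undecidable, in fact $\Pi^0_1$-complete. The rules contain
neither parameters nor constants. It follows that the admissible rules of $\BCI$
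have no recursively enumerable basis. The same holds for classical and for
intuitionistic multiplicative linear logic, with or without units. The main tool
is a theorem on the free algebra of $\BCI$: elements passing three
unprovability tests can be replaced in an equation by free generators.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert algebras, the algebras of intuitionistic implication, have very well
behaved free algebras. The finitely generated ones are finite by
Diego~\cite{Die66}, and Kowalski and S\l omczy\'nska~\cite{KS26} construct them
explicitly. They also apply the construction to quasi-equations true in free
algebras, or in logical terms, to \emph{admissible rules}. For intuitionistic
implication all admissible rules are derivable, by Prucnal~\cite{Pru72}. Adding
zero destroys this property (Wro\'nski~\cite{Wro86}), but admissibility remains
decidable and has an explicit basis (Cintula and Metcalfe~\cite{CM10}). It is
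decidable for full intuitionistic logic as well, by Rybakov~\cite{Ryb97}.

Much less is known in the absence of structural rules. Kowalski~\cite{Kow14}
found an admissible but underivable rule of $\mathsf{BCK}$, the logic of
implication without contraction. Dropping weakening too, we arrive at $\BCI$,
for which Kowalski and Humberstone~\cite{KH16} proved admissibility of the
\emph{Abelian rule}: from $(A\ra B)\ra B$ infer $A$. It is natural to ask for a
description of all admissible rules of $\BCI$. We show that no effective
description exists.

Undecidability of admissibility is known for several modal logics, see
Chagrov~\cite{Cha92}, Wolter and Zakharyaschev~\cite{WZ08} and, for
$\mathsf{K}$, the recent note of Pawlowski~\cite{Paw26}. The last two go through
unification, and rely on variable-free formulas, which no substitution can
disturb. In $\BCI$ there are no such formulas, and unification is trivial, since
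substituting $p\ra p$ for all variables turns any formula into a theorem.

\subsection{Outline of the article}
Here is a short version of our main results,
Theorems~\ref{thm:main} and~\ref{thm:mll}.

\begin{theorem}
Admissibility of rules is undecidable in $\BCI$ and in multiplicative linear
logic.
\end{theorem}

To encode a computation we need variables that behave like distinct atoms, but a
substitution may replace them by anything. Section~\ref{sec:elim} shows how to
undo the substitution, using the properties of shortest formulas established in
Section~\ref{sec:reduced}. This works only for equations between elements of the
free algebra. So, in Section~\ref{sec:proc} we learn to write computations as
equations, by making them reversible. In Section~\ref{sec:reduction} we reduce
the Post correspondence problem to the solvability of a finite system of positive
and negative conditions, and in Section~\ref{sec:adm} we turn the system into a
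rule.

The lack of weakening causes two particular difficulties. Theorems of $\BCI$ are
not all equivalent, so a provable subformula may be idle in one proof and
carry the computation in another. This is handled by test (I3) and
Lemma~\ref{lem:content}(3). Moreover, two non-theorems need not have any common
consequence, so negative conditions do not automatically combine into one
conclusion. This is handled in Section~\ref{sec:common}.

\section{Preliminaries}

Formulas are built from variables by $\ra$. The logic $\BCI$ is given by modus
ponens and the axiom schemes
\[
(B\ra C)\ra((A\ra B)\ra(A\ra C)),\quad (A\ra(B\ra C))\ra(B\ra(A\ra C)),\quad A\ra A.
\]
For a finite multiset $\Delta=\{D_1,\dots,D_n\}$ we write $\Delta\ra A$ for
$D_1\ra(\dots\ra(D_n\ra A))$. Commas denote sums of multisets, and blocks of a
partition of a multiset may be empty. Each formula has the form $\Delta\ra q$ for
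a variable $q$, its \emph{head}. The members of $\Delta$ are its
\emph{arguments}; their order is immaterial. The \emph{parts} of $A$ are $A$
itself and the parts of its arguments. The \emph{length} $|A|$ is the number of
occurrences of variables in $A$.

We write $\Gamma\vdash A$ if $\Gamma\ra A$ is a theorem, and $A\equiv B$ if
$A\vdash B\vdash A$. The relation $\vdash$ is decidable and closed under cut. In
particular, \emph{theorems can be removed from the left-hand side}, a fact we
will use constantly. Formulas modulo $\equiv$, ordered by $\vdash$, form the free
ordered algebra $\F$ of $\BCI$. A rule $A_1,\dots,A_n/B$ is \emph{admissible} if
each substitution making all $A_i$ theorems makes $B$ a theorem. As $A$ is a
theorem if and only if $A\ra A\vdash A$, admissible rules amount to
quasi-inequalities true in $\F$.

We use the standard normal form of cut-free proofs (cf.~\cite{Gir87}).

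\begin{lemma}\label{lem:dec}
For a variable $q$, we have $\Gamma\vdash q$ if and only if
$\Gamma=D,\Gamma_1,\dots,\Gamma_n$, where $D=\{D_1,\dots,D_n\}\ra q$ and
$\Gamma_i\vdash D_i$ for all $i$.
\end{lemma}

We call this a \emph{decomposition} of $\Gamma\vdash q$ with \emph{root} $D$. The
root is a particular occurrence of a formula in $\Gamma$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $\Gamma,\Delta\vdash C$ and $\Delta\neq\emptyset$, then the head of some
member of $\Delta$ occurs in $\Gamma$ or in $C$.
\item If $V$ is a part of $U$, then $V\ra V\vdash U\ra U$.
\item If a decomposition of $C,Q\vdash q$ has its root in $Q$, then
$C\vdash B'\vdash Q\ra q$ for some $B'$ shorter than $Q\ra q$.
\item If $S\ra B\vdash B$, then all members of the multiset $S$ are theorems.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma~\ref{lem:dec} by induction on length, and (2) from
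$V\ra V\vdash(V\ra B)\ra(V\ra B)$. For (3), $C$ belongs to some $\Gamma_i$, and we
put $B'=(\Gamma_i-C)\ra D_i$. Then $C\vdash B'$, and the same decomposition with
$B'$ in place of $C$ gives $B',Q\vdash q$.

Item (4) is a form of the Abelian rule of~\cite{KH16}. Given $S$, take a shortest
$B=Q\ra q$ with $S\ra B\vdash B$, and decompose $S\ra B,Q\vdash q$. If the root
were in $Q$, then (3) would give a shorter $B'$ with
$S\ra B'\vdash S\ra B\vdash B'$. So $Q$ is partitioned into blocks proving the
members of $S,Q$. A block proving a non-theorem contains a non-theorem, so by
counting, $S$ contains none.
\end{proof}

\subsection{Common consequences}\label{sec:common}
For a variable $d$, let $\delta$ be the substitution sending every other variable
$p$ to $((p\ra d)\ra d)\ra p$. Note that if $d$ is true under a Boolean
valuation, then $\delta B$ has the same value as $B$.

\begin{lemma}\label{lem:delta}
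If $d$ does not occur in $B$, then $\delta B$ entails some theorem.
\end{lemma}

\begin{proof}
Let $H=Z\ra Z$, where $Z$ has all variables $p$ of $B$ among its arguments. Then
$\vdash H$ and $H,H\vdash H$, and $\delta p\vdash p\ra p\vdash H$. For a part
$C=\{C_1,\dots,C_n\}\ra p$ of $B$ define recursively
\[
C^+=\{C_1^-,\dots,C_n^-\}\ra H,\qquad C^-=\{C_1^+,\dots,C_n^+\}\ra\delta p.
\]
By induction, $C^-\vdash\delta C\vdash C^+$, the formula $C^+$ is a theorem, and
$C^-\vdash H$.
\end{proof}

\begin{lemma}\label{lem:or}
Let $U_1,\dots,U_n$, with $n\geq1$, be non-theorems, each entailing a theorem. Then
there is a non-theorem $C$ with $U_i\vdash C$ for all $i$.
\end{lemma}

\begin{proof}
Let $U_i\vdash H_i$ with $H_i$ a theorem. Take new variables $y_0,y_1$ and put
$G_i=U_i\ra(y_1\ra y_0)$. Let $\Lambda$ consist of $U_1,\dots,U_n$, of $n-1$
copies of $y_0\ra y_1$, and of $\{H_1,\dots,H_n\}\ra y_1$. Put
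$M=(\Lambda\ra y_1)\ra y_1$ and $C=\{G_1,\dots,G_n,M\}\ra y_0$.

To derive $U_i,G_1,\dots,G_n,M\vdash y_0$ from the bottom up, apply $G_i$ to
$U_i$, and then $M$. For each $j\neq i$ apply a copy of $y_0\ra y_1$, and then
$G_j$ to $U_j$. What remains is $U_i,\{H_1,\dots,H_n\}\ra y_1\vdash y_1$, which
holds. So $U_i\vdash C$. The root of a decomposition of
$G_1,\dots,G_n,M\vdash y_0$ would be some $G_i$, and the block proving $U_i$ would
be empty by Lemma~\ref{lem:basic}(1). So $C$ is not a theorem.
\end{proof}

\section{Reduced formulas}\label{sec:reduced}

A formula is \emph{reduced} if no equivalent formula is shorter. Parts of reduced
formulas are reduced. Lemma~\ref{lem:basic}(3) immediately gives the following.

\begin{lemma}\label{lem:root}
If $Q\ra q$ is reduced and equivalent to $C$, then $C$ is the root of every
decomposition of $C,Q\vdash q$.
\end{lemma}

Fix a formula $E$. Call $B$ \emph{bounded} if $B\ra B\vdash E$, and \emph{idle} if
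$B$ is a theorem and $B\vdash E$. Both notions respect equivalence, and parts of
bounded formulas are bounded, by Lemma~\ref{lem:basic}(2). Reduced forms are
unique up to idle arguments, in the following sense.

\begin{lemma}\label{lem:slots}
Let $P\ra q$ and $Q\ra q$ be equivalent, reduced and bounded. Let
$(Q_p)_{p\in P}$ be a partition of $Q$ with $Q_p\vdash p$ for all $p\in P$. If $p$
is idle, then so are all members of $Q_p$. Otherwise exactly one member of $Q_p$
is not idle, and it is equivalent to $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:root}, there is also a partition of $P$ into blocks proving the
members of $Q$. Let $\pi$ be the self-map of the disjoint union of $P$ and $Q$
sending each occurrence to the one proved by its block. Thus
$\pi^{-1}(x)\vdash x$ for all $x$.

If $x$ lies on no cycle of $\pi$, then neither do its preimages, so by induction
$x$ is a theorem. Removing theorems, we get $x\vdash\pi(x)$ whenever $x$ and
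$\pi(x)$ are both on a cycle, or both off the cycles. Hence all members of a cycle
are equivalent. Moreover, any $x$ off the cycles entails an $x'$ with
$x',z'\vdash z$, where $z'$ and $z$ are consecutive on a cycle. So
$x\vdash z\ra z\vdash E$, and $x$ is idle. Finally, $Q_p$ contains exactly one
member of a cycle if $p$ is on a cycle, and none otherwise.
\end{proof}

\section{Turning formulas into variables}\label{sec:elim}

We keep $E$ fixed. We also fix pairwise inequivalent formulas $k_1,\dots,k_m$,
called \emph{keys}, and new variables $\kappa_1,\dots,\kappa_m$, called \emph{key
variables}. The latter occur only in the values of the translation defined below.

Its target is $\BCI$ extended by the constant $\top$ of linear logic, with
$\Gamma\vdash\top$ for all $\Gamma$. The constant will be needed in
Section~\ref{sec:sound}, and will only occur as an argument or a hypothesis. Call
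a formula \emph{pure} if it contains neither key variables nor $\top$. Put
\[
\Gamma\Vdash C\iff\Gamma,\Xi\vdash C\text{ for some multiset $\Xi$ of pure formulas.}
\]
The relation $\Vdash$ is closed under cut and the rules for implication, so mutual
$\Vdash$-derivability, written $\approx$, is a congruence. If $B$ is pure, then
$\Vdash B$. If also $\Gamma\Vdash q$ for a pure variable $q$, then
$\Gamma,B\Vdash q$, by means of $B\ra(q\ra q)$.

Call $U$ \emph{negligible} if $k\ra k\vdash U\vdash E$ for some key $k$.
Negligible formulas are idle. Define
\[
\theta B=\begin{cases}
\kappa_i&\text{if }B\equiv k_i,\\
\theta\Delta\ra q&\text{if $B=\Delta\ra q$ is equivalent to no key,}
\end{cases}
\]
where for a multiset $\Delta$, the multiset $\theta\Delta$ consists of the images
of the members of $\Delta$ that are not negligible.

If an idle $U$ has a part equivalent to a key $k$, then $k\ra k\vdash U\ra U$,
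whence $k\ra k\vdash U$ and $U$ is negligible. Therefore:
\begin{equation}\label{eq:idle}\tag{$*$}
\text{if $\Delta$ consists of idle formulas, then $\theta\Delta$ consists of pure
formulas.}
\end{equation}
So, in translating a decomposition into a $\Vdash$-derivation, we may ignore idle
hypotheses and idle arguments of the root.

\begin{lemma}\label{lem:theta}
If $A,B$ are equivalent, reduced and bounded, then $\theta A\approx\theta B$.
\end{lemma}

\begin{proof}
We use induction on length. The claim is clear if $A$ is equivalent to a key.
Otherwise, let $B=Q\ra q$ and decompose $A,Q\vdash q$. The root is $A$. By
Lemma~\ref{lem:slots}, the non-idle arguments of $A$ and $B$ are paired off into
equivalent pairs. The inductive hypothesis and~\eqref{eq:idle} give
$\theta A\Vdash\theta B$, and the converse is symmetric.
\end{proof}

\begin{defn}
A key $k$ is \emph{inert for} a formula $t$ if there are formulas $a,b,y$ such that
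$k\equiv a\ra b$ and all of the following fail:
\begin{enumerate}[label={\textup{(I\arabic*)}}]
\item $(y\ra b)\ra b,\ y\ra t\vdash t$,
\item $b,\ a\ra(k\ra t)\vdash t$,
\item $(y\ra E)\ra(k\ra k),\ y\ra t\vdash t$.
\end{enumerate}
\end{defn}

Let $A=P\ra q$ be reduced and let $\Omega$ be the multiset $A,P$. We say that
$S\subseteq\Omega$ is a \emph{content} of $D$ if $S\vdash D$ and
$D,\Omega-S\vdash q$.

\begin{lemma}\label{lem:content}
Let all keys be inert for $A$, and let $S$ be a content of $D$.
\begin{enumerate}
\item The root of any decomposition of $D,\Omega-S\vdash q$ is $D$ or $A$.
\item If $D$ is reduced and is the root of such a decomposition, then $D$ is
equivalent to no key.
\item If $D$ is negligible, then $S$ consists of idle members of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, replacing $D$ by $S$ yields a decomposition of $A,P\vdash q$ with
root in $P$, contrary to Lemma~\ref{lem:root}.

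(2) Let $D=\Lambda\ra q$ and suppose $D\equiv k\equiv a\ra b$, with $a,b,y$
witnessing inertness of $k$. By Lemma~\ref{lem:root}, $a\ra b$ is the root of a
decomposition of $a\ra b,\Lambda\vdash q$. So $\Lambda=\Lambda_a,\Lambda_b$ with
$\Lambda_a\vdash a$ and $b,\Lambda_b\vdash q$. Since $\Omega-S$ splits into blocks
proving the members of $\Lambda$, we get $\Omega=S,S_a,S_b$ with
\[
S\vdash k,\qquad S_a\vdash a,\qquad b,S_b\vdash q.
\]
If $A\in S_b$, cut $S,S_a,a\ra(k\ra A)\vdash A$ into the last sequent to
obtain~(I2). Otherwise $A$ is in $S,S_a$. From $S,S_a\vdash b$ we get
$(S,S_a)-A,\ y\ra A,\ (y\ra b)\ra b\vdash b$, and cutting this into
$b,S_b\vdash q$ gives~(I1).

(3) Let $k\ra k\vdash D\vdash E$, and let $y$ be as in the inertness of $k$.
Suppose $A\in S$. Since $S\vdash E$, we have $S-A,\ y\ra A\vdash y\ra E$, and so
\[
(y\ra E)\ra(k\ra k),\ y\ra A,\ S-A\vdash D.
\]
A cut with $D,\Omega-S\vdash q$ gives~(I3). Hence $S\subseteq P$. As $D$ is a
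theorem, $A,P-S\vdash q$. This says $S\ra B\vdash B$ for $B=(P-S)\ra q$, so $S$
consists of theorems by Lemma~\ref{lem:basic}(4). Each of them then entails $D$,
hence $E$.
\end{proof}

Choose one reduced formula in each equivalence class, and let $\Theta B$ be the
$\theta$-image of the formula chosen for $B$. So $\Theta$ is a map on $\F$, with
$\Theta k_i=\kappa_i$.

\begin{theorem}[Elimination]\label{thm:elim}
Suppose that $u$ is not a theorem, $u\ra v$ is bounded, and all keys are inert for
$u\ra v$. Then $\Theta(u\ra v)\approx\Theta u\ra\Theta v$.
\end{theorem}

\begin{proof}
We may assume that $u$ and $v$ are the chosen reduced formulas. Put $t=u\ra v$,
let $A=P\ra q$ be the formula chosen for $t$, and let $\Omega$ be $A,P$. Note that
(I1) holds whenever $t\equiv\Delta\ra b$ for some $\Delta$. Hence neither $t$ nor
$v$ is equivalent to a key, and $\theta t=\theta u\ra\theta v$. We must show
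$\theta t\approx\theta A$. All parts of $t$ and $A$ are bounded, and all except
possibly $t$ are reduced.

Let $\Delta$ be a multiset of such parts. A \emph{cover} of $\Delta$ is a
partition $(S_D)_{D\in\Delta}$ of $\Omega$ with $S_D\vdash D$ for all $D$. We claim
that
\begin{equation}\label{eq:claim}\tag{\dag}
\text{if $\Delta$ has a cover and $\Delta\vdash q$, then $\theta\Delta\Vdash q$.}
\end{equation}
Observe that each $S_D$ is then a content of $D$. Call $D$ \emph{settled} if
$D\in P$ and $S_D=\{D\}$. We proceed by induction on the total length of the
unsettled members of $\Delta$.

If some unsettled $D$ is negligible, replace it by the members of $S_D$. By
Lemma~\ref{lem:content}(3) these are idle and can be taken as settled, so the
inductive hypothesis and~\eqref{eq:idle} apply. Otherwise, take a decomposition
of $\Delta\vdash q$, with root $D=\{D_1,\dots,D_n\}\ra q$ and blocks
$\Delta_i\vdash D_i$. Let $S_i$ be the sum of all $S_H$ with $H\in\Delta_i$. Then
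$D,S_1,\dots,S_n$ is a decomposition of $D,\Omega-S_D\vdash q$, and $S_i$ is a
content of $D_i$. By Lemma~\ref{lem:root}, $D$ is unsettled, hence not negligible.
It is equivalent to no key, by Lemma~\ref{lem:content}(2) or because $D=t$. In
view of~\eqref{eq:idle}, it suffices to verify one of the following for each $i$:
\begin{enumerate}[label=(\alph*)]
\item $D_i$ and all members of $\Delta_i$ are idle;
\item $D_i$ is not negligible, and $\theta\Delta_i'\Vdash\theta D_i$, where
$\Delta_i'$ is $\Delta_i$ less some idle formulas.
\end{enumerate}
Note that (a) holds if $D_i$ is idle and $S_i$ consists of theorems. For then the
members of $\Delta_i$ are theorems, so each of them entails $D_i$. By
Lemma~\ref{lem:content}(3), this covers the case of negligible $D_i$. For any other
$D_i$, decompose $D_i,\Omega-S_i\vdash q$. The root is $D_i$ or $A$.

If the root is $D_i=\Lambda\ra q$, then $\Delta_i,\Lambda$ has a cover and proves
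$q$. Since $\Lambda$ is shorter than $D$, the inductive hypothesis gives
$\theta\Delta_i,\theta\Lambda\Vdash q$. By Lemma~\ref{lem:content}(2) we have
$\theta D_i=\theta\Lambda\ra q$, so (b) holds.

If the root is $A$, then $D_i$ lies in a block $D_i,S'\vdash p$, where $p\in P$.
Replace $D_i$ by $S_i$ and apply Lemma~\ref{lem:slots} with $Q=P$. Suppose first
that $S_i$ consists of idle formulas, so that $D_i$ is a theorem. If $p$ is idle,
then $D_i\vdash p\vdash E$. If it is not, then $D_i\vdash p\ra p\vdash E$. In both
cases (a) holds. The remaining possibility is that $S_i$ contains a non-idle
$p'\equiv p$, and all other members of $S_i,S'$ are idle. Take $H\in\Delta_i$ with
$p'\in S_H$. The other members $H'$ of $\Delta_i$ are theorems, and
$p'\vdash H\vdash D_i\vdash p$. Thus $H\equiv D_i\equiv p$, and each $H'$ is idle,
since $H',H\vdash D_i$. Moreover $H\neq t$, because $p$ is shorter than $A$. So
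Lemma~\ref{lem:theta} gives $\theta H\Vdash\theta D_i$, and (b) holds. This
proves~\eqref{eq:claim}.

By Lemma~\ref{lem:root}, $t=\Gamma\ra q$ and $P$ splits into blocks proving the
members of $\Gamma$. So both $t,P$ and $A,\Gamma$ have covers and prove $q$.
Neither $t$ nor $A$ is negligible, as $\{A\}$ is a content of each.
Now~\eqref{eq:claim} yields $\theta t\Vdash\theta A$ and $\theta A\Vdash\theta t$.
\end{proof}

\section{Reversible processes}\label{sec:proc}

We use a variant of the familiar reading of Petri net transitions as linear
implications (cf.~\cite{MM91}). Fix a formula $r$ and a set of formulas called
keys. The letters $\alpha,\beta$ stand for multisets of keys. Put
\[
\neg\Delta=\Delta\ra r,\qquad[\alpha/\Delta]=\neg(\alpha,\neg\Delta).
\]
A \emph{process} is a formal expression of one of two kinds: a formula, left
unanalysed, or a bracket $[\alpha/\Delta]$, where $\Delta$ is a multiset of
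processes. Each process denotes a formula. In a multiset of processes, we
\emph{fire} a bracket by replacing $\alpha,[\alpha/\Delta]$ with $\Delta$.

A \emph{word} is a sequence $w=(\alpha_1/\beta_1)\dots(\alpha_n/\beta_n)$ of
\emph{steps}. We write $\inp w$ for the sum of the $\alpha_i$ and $\out w$ for the
sum of the $\beta_i$. For a multiset $\Lambda$ put
\[
w(\Lambda)=[\alpha_1/\beta_1,[\alpha_2/\beta_2,\dots[\alpha_n/\beta_n,\Lambda]\dots]],
\]
with $w(\Lambda)=\Lambda$ if $n=0$.

We define \emph{solvent} processes together with their \emph{deposits}. An
unanalysed formula is solvent and is its own deposit. If $\Delta$ consists of
solvent processes, $\dep\Delta$ is the sum of their deposits, and
$\alpha\subseteq\dep\Delta$, then $[\alpha/\Delta]$ is solvent, with deposit
$\dep\Delta-\alpha$. Intuitively, a solvent process eventually returns all it
takes.

\begin{lemma}\label{lem:rev}
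Let $\Delta$ be a multiset of solvent processes from which firing can produce the
key $h$. Let $\Sigma$ be a multiset of formulas containing the sum of the
left-hand sides of all brackets occurring in $\Delta$, at any depth. Then
\[
\neg(\Delta,[h/h,\Sigma])\equiv\neg(\dep\Delta,\Sigma).
\]
\end{lemma}

\begin{proof}
Write $\Gamma\Ra\Gamma'$ for $\neg\Gamma'\vdash\neg\Gamma$. This is a preorder
compatible with sums, and it contains firing. If $\Gamma,\alpha\Ra\Gamma'$, then
$\Gamma\vdash[\alpha/\Gamma']$, so $\Gamma\Ra[\alpha/\Gamma']$. By induction,
$\dep\Gamma\Ra\Gamma$ for every solvent $\Gamma$, which gives one direction. For
the other, fire until $h$ appears, fire $[h/h,\Sigma]$, and use $\Sigma$ to fire all
remaining brackets. Firing preserves the deposit, so the result is
$\dep\Delta,\Sigma$.
\end{proof}

Let $\key g$ be a key, $x$ a variable, and $w$ a nonempty word as above. Define
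\[
\widehat w=w\bigl([\key g/\key g,\inp w,\tau]\bigr),\qquad\text{where }
\tau=\neg(\key g,\inp w,\out w,x).
\]
With $\tau$ left unanalysed, $\widehat w$ is a solvent process. Pairing the
negations the other way, we see that $\widehat w$ is also the formula $\neg w^*$,
where
\[
w^*=\alpha_1,\ [\beta_1/\alpha_2,[\beta_2/\alpha_3,\dots[\beta_n/\key g,
[\key g,\inp w/\key g,\inp w,\out w,x]]\dots]].
\]
The multiset $w^*$ is solvent too. It offers each $\alpha_i$ in turn, waits for
$\beta_i$, and in the end produces $\key g$. Thus $\widehat w$ can be used with
Lemma~\ref{lem:rev} both as a hypothesis and as a conclusion.

\section{The reduction}\label{sec:reduction}

An instance of the modified Post correspondence problem consists of disjoint
finite alphabets $\key A,\key B$, a letter $\key a_0\in\key A$, and non-erasing
morphisms $\varphi_1,\varphi_2\colon\key A^*\to\key B^*$. A \emph{match} is a
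string $\key a_0\key a_1\dots\key a_n$ on which $\varphi_1$ and $\varphi_2$ agree.
The existence of a match is $\Sigma^0_1$-complete (see~\cite{HU79}). Fix an
instance.

\subsection{The system}
We define a finite system $\mathcal S$ of conditions on unknown formulas. Among
the unknowns are $r$ and the members of
\[
\mathcal K=\key A\cup\key B\cup\{\key i,\key j,\#,\key f,\key g,\key s\},
\]
which serve as keys in the notation of Section~\ref{sec:proc}. Throughout, $\ell$
ranges over $\{1,2\}$. Define finite sets of words
\begin{align*}
G_1&=\{(\key s,\key i/\key s,\key a):\key a\in\key A\cup\{\#\}\},\\
G_2&=\{(\key s,\key b/\key s,\key j):\key b\in\key B\}\cup\{(\key s,\#/\key s,\key f)\},\\
C_\ell&=\{(\key a/\key b_1)(\key j/\key b_2)\dots(\key j/\key b_m)(\key j/\key i):
\key a\in\key A,\ \varphi_\ell(\key a)=\key b_1\dots\key b_m\}.
\end{align*}
Take unknowns $X_1,X_2$, and $W_\gamma,W'_\gamma,Y_\gamma$ for each word $\gamma$ in
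these sets. Informally, $X_1$ spells a match, $X_2$ checks its image, and
$W_\gamma$ repeats $\gamma$. The \emph{tasks} are the following pairs $(h,t)$:
\begin{enumerate}[label=(T\arabic*)]
\item $\bigl(\key g,\ \gamma(W_\gamma,\neg(\key g,Y_\gamma))\ra W'_\gamma\bigr)$ and
$(\key g,\ W'_\gamma\ra W_\gamma)$, for each $\gamma$;
\item $\bigl(\key g,\ \key s\ra(\{W_\gamma:\gamma\in G_\ell\}\ra X_\ell)\bigr)$;
\item $\bigl(\key f,\ \neg(\key a_0,X_1,X_2,\{W_\gamma:\gamma\in C_\ell\})\bigr)$.
\end{enumerate}
For each task take its own unknowns $Z,Z'$ and the equation
\begin{equation}\label{eq:task}\tag{\ddag}
\neg(h,Z')\ra t\ \equiv\ \neg(h,Z).
\end{equation}
Write both sides of these equations as terms in the binary operation $\ra$, and
let $T$ be the set of their subterms of the form $u\ra v$. Finally, take unknowns
$e,c,y$, and $b_k$ for $k\in\mathcal K$. The \emph{positive conditions} of
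$\mathcal S$ are the equations~\eqref{eq:task}, together with
\[
k\equiv c\ra b_k\quad(k\in\mathcal K),\qquad t\ra t\vdash e\quad(t\in T).
\]
The \emph{negative conditions} are:
\begin{enumerate}[label=(N\arabic*)]
\item (I1)--(I3) fail for all $k\in\mathcal K$ and $t\in T$, with $a=c$, $b=b_k$,
$E=e$;
\item $\nvdash u$, whenever $u\ra v\in T$;
\item $k\nvdash k'$, for distinct $k,k'\in\mathcal K$;
\item $k\ra k,r\nvdash r$ for all $k\in\mathcal K$, and
$\key s\ra\key s,X_\ell\nvdash X_\ell$.
\end{enumerate}
Each condition says that a certain formula is, or is not, a theorem. The formulas
of the negative conditions will be called \emph{tests}.

\subsection{From a match to a solution}

\begin{lemma}\label{lem:complete}
If there is a match, then $\mathcal S$ has a solution under which every test
entails a theorem.
\end{lemma}

\begin{proof}
Let $\key a_0\key a_1\dots\key a_n$ be a match, with image
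$\key b_1\dots\key b_m$. Put
\[
w_1=(\key i/\key a_1)\dots(\key i/\key a_n)(\key i/\#),\qquad
w_2=(\key b_1/\key j)\dots(\key b_m/\key j)(\#/\key f),
\]
and $N=m+n+1$. Leave $r,c,y,b_k$ as variables and put $k=c\ra b_k$. Let
\[
X_\ell=\widehat{w_\ell},\qquad W_\gamma=\widehat{\gamma^N},\qquad
W'_\gamma=\widehat{\gamma^N},\qquad Y_\gamma=\neg(\key g,\inp\gamma,x),
\]
where \emph{a different new variable $x$ is used for each unknown}. Note that
$\neg(\key g,Y_\gamma)=[\key g/\key g,\inp\gamma,x]$.

For each task $(h,t)$ we now have $t=\neg\Delta$ for a multiset $\Delta$ of solvent
processes: in (T1) and (T2) we read the conclusion $\widehat w$ as $\neg w^*$.
Firing in $\Delta$ produces $h$. In (T1), the hypothesis answers $w^*$ step by
step. In (T2), each step of $w_\ell$ is answered by the appropriate $W_\gamma$,
which returns $\key s$. In (T3), the $W_\gamma$ translate the match letter by
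letter and pass the result to $X_2$.

Let $\Sigma$ consist of $h$, another new variable $x$, and the left-hand sides of
all brackets in $\Delta$. Put $Z'=\neg(h,\Sigma)$ and
$Z=\neg\neg(\dep\Delta,\Sigma-h)$. Since $\neg\neg\neg\Pi\equiv\neg\Pi$ for any
$\Pi$, Lemma~\ref{lem:rev} gives~\eqref{eq:task}. Put $e=(T\ra r)\ra(T\ra r)$. All
positive conditions now hold.

Consider Boolean valuations with all $b_k$ true and $r,c,y$ false. They make all
keys true. Each of $X_\ell,W_\gamma,W'_\gamma,Y_\gamma,Z'$ gets the value opposite
to its own $x$, so these values can be prescribed independently. Each of these
unknowns occurs at most once in a given left-hand side of~\eqref{eq:task}. Every
proper part of that term is a key, one of these unknowns, or a term $\neg\Delta$
containing one of them. By induction, the parts other than keys take both values.
Hence the left-hand side can be falsified, and with it the right-hand side. Since
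a valuation falsifying $u\ra v$ falsifies $v$, every $t\in T$ is false under one of
our valuations. This valuation refutes (I1)--(I3), so the tests in (N1) are not
classical tautologies. Neither are those in (N2) and (N3): for $Z$, make the $x$
in $\Sigma$ false, and for keys choose $c$ and the $b_k$ suitably.

Now compose this substitution with $\delta$, for a new variable $d$. The positive
conditions are preserved, and the tests in (N1)--(N3) remain non-tautologies.
Condition (N4) holds by Lemma~\ref{lem:basic}(1), since the head $b_k$ of
$\delta(k\ra k)$ does not occur in $\delta r$, nor $b_{\key s}$ in
$\delta X_\ell$. By Lemma~\ref{lem:delta}, every test entails a theorem.
\end{proof}

\subsection{From a solution to a match}\label{sec:sound}

\begin{lemma}\label{lem:atomic}
Suppose $\mathcal S$ has a solution. Regard the members of $\mathcal K$ as key
variables. Then there are a pure formula $r$, formulas $X_\ell$ not containing
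$\key s$, and formulas $W_\gamma$, such that
\begin{enumerate}
\item $\gamma(W_\gamma)\Vdash W_\gamma$ for each $\gamma$,
\item $\key s,\{W_\gamma:\gamma\in G_\ell\}\Vdash X_\ell$,
\item $\key f^\circ,\key f^\circ,\key a_0,X_1,X_2,\{W_\gamma:\gamma\in C_\ell\}\Vdash r$,
\end{enumerate}
where $h^\circ=h\ra(\top\ra r)$.
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:elim}, with the values of the members of $\mathcal K$ as
keys and the value of $e$ as $E$. Replace the value of each unknown by its image
under $\Theta$. The keys become key variables. By (N4) and
Lemma~\ref{lem:basic}(2), the reduced form of $r$ has no part equivalent to a key,
and that of $X_\ell$ has no part equivalent to $\key s$. So the new $r$ is pure,
and the new $X_\ell$ does not contain $\key s$. Theorem~\ref{thm:elim} applies to
all members of $T$, so the new values satisfy~\eqref{eq:task} with $\approx$ in
place of $\equiv$.

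Now $h^\circ$ entails both $\neg(h,Z)$ and $\neg(h,Z')$, so
$h^\circ,h^\circ\Vdash t$ for each task $(h,t)$. Substitute $\top\ra r$ for
$\key g$. This preserves $\Vdash$, and turns $\key g^\circ$ and
$\neg(\key g,Y_\gamma)$ into theorems. The tasks (T1), (T2), (T3) then give (1),
(2), (3), respectively.
\end{proof}

In the next proof we present normal derivations as $\lambda$-terms. Recall that
$\Gamma\vdash C$ holds if and only if there is a long normal term of type $C$ in
the context $\Gamma$ such that each variable occurs at most once, each subterm of
type $\top$ is a constant $\ast$, and each unused variable has an occurrence of
$\ast$ in its scope. Distinct variables of such a term correspond to distinct
occurrences of parts of $\Gamma,C$. When a variable of type $[\alpha/\Delta]$ is
applied, its argument of type $\neg\Delta$ will be called its \emph{continuation}.
The continuation binds variables for $\Delta$ and for the arguments of $r$.

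\begin{lemma}\label{lem:sound}
If $\mathcal S$ has a solution, then there is a match.
\end{lemma}

\begin{proof}
Take the formulas from Lemma~\ref{lem:atomic}. We first eliminate the $W_\gamma$,
by an unfolding argument like the one behind L\"ob's rule in $\mathsf K$
(cf.~\cite{Jer15}). Then we eliminate the $X_\ell$, and finally we read off a
match.

Fix $\gamma$, write $W$ for $W_\gamma$, and let $N>|W|$. By (1), there is a term
for $\gamma^N(W),\Xi\vdash W$, with $\Xi$ pure. The first step of $\gamma$ takes
some key $k$ not in $\out\gamma$. Suppose the variable for the inner copy of $W$ is
used. Then all steps of $\gamma^N$ are applied, so there are $N$ arguments of type
$k$, all outside the scope of that variable. Their head variables have types with
head $k$. These cannot come from $\gamma^N$, $r$ or $\Xi$, so they come from $N$
distinct parts of the conclusion $W$. This is impossible. Hence the inner copy is
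not used and can be retyped as $\top$, giving $\gamma^N(\top)\Vdash W$. As
$\gamma(\emptyset),\Lambda\vdash\gamma(\Lambda)$ for any $\Lambda$, we conclude
that $W$ is $\Vdash$-derivable from $\top$ and $N$ copies of $\gamma(\emptyset)$.
Make these replacements in (2) and (3).

Consider a term for the new version of (2). The variable $\key s$ occurs neither
in $X_\ell$ nor in pure formulas. So each applied step
$[\key s,\alpha/\key s,\beta]$ receives as its $\key s$-argument either the free
variable of type $\key s$, or the one bound by the continuation of an enclosing
step. Each of these variables is used at most once. Thus the applied steps form a
sequence $\xi_1,\dots,\xi_n$, where $\xi_i$ receives $s_{i-1}$ and binds $s_i$, the
variable $s_0$ is free, and $s_n$ is unused. Let $w_\ell$ be the word of these
steps with $\key s$ erased. Replace each application $\xi_is_{i-1}$ by $s_{i-1}$,
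and give $s_i$ the type $w'(\top)$, where $w'$ is $w_\ell$ without its first $i$
steps. Drop the free variables that do not occur, except $s_0$. The result shows
$w_\ell(\top)\Vdash X_\ell$. Here $w_1$ consists of steps $(\key i/\key a)$ and
$(\key i/\#)$, and $w_2$ of steps $(\key b/\key j)$ and $(\#/\key f)$.

For each $\ell$, cutting into (3) gives a term for
\[
\key f^\circ,\ \key f^\circ,\ \key a_0,\ w_1(\top),\ w_2(\top),\ \Gamma_\ell,\
\top,\dots,\top,\ \Xi\ \vdash\ r,
\]
where $\Gamma_\ell$ consists of copies of $\gamma(\emptyset)$ for
$\gamma\in C_\ell$, and $\Xi$ is pure. A hypothesis $\top$ is present and unused,
so $\ast$ occurs in the term. The only variables taking an argument of type $\top$
are the two of type $\key f^\circ$, so one of them is applied. List, from the
outside in, the applied brackets whose continuations contain this application.
Each of these brackets, and each of its key arguments, is a variable that is free
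or is bound by an earlier continuation on the list. The same holds for the
argument of type $\key f$. As no variable is used twice, the list is a firing
sequence producing $\key f$ from $\key a_0,w_1(\top),w_2(\top),\Gamma_\ell$.

Along this sequence exactly one key is present at any time. A letter
$\key a\in\key A$ can only start a copy of its word in $C_\ell$. This copy passes
$\varphi_\ell(\key a)$ to $w_2$, one letter at a time, and then emits $\key i$. The
key $\key i$ can only be taken by the next step of $w_1$, and $\#$ only by a step
$(\#/\key f)$ of $w_2$. It follows that $w_1$ and $w_2$ begin with
\[
(\key i/\key a_1)\dots(\key i/\key a_n)(\key i/\#)\quad\text{and}\quad
(\key b_1/\key j)\dots(\key b_m/\key j)(\#/\key f),
\]
where $\key a_i\in\key A$ and
$\varphi_\ell(\key a_0\key a_1\dots\key a_n)=\key b_1\dots\key b_m$. These
prefixes end at the first step containing $\#$, so they are the same for $\ell=1$
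and $\ell=2$. Hence $\key a_0\key a_1\dots\key a_n$ is a match.
\end{proof}

\section{Admissible rules}\label{sec:adm}

\begin{theorem}\label{thm:main}
The set of admissible rules of $\BCI$ is $\Pi^0_1$-complete. Equivalently, so is
the set of quasi-inequalities true in $\F$.
\end{theorem}

\begin{proof}
Theoremhood is decidable, so admissibility is in $\Pi^0_1$. Given an instance of
the correspondence problem, take a variable $o$ not occurring in $\mathcal S$. Let
$\rho$ be the rule with conclusion $o$, whose premises are the formulas of the
positive conditions and the formulas $U\ra o$ for all tests $U$.

A substitution refuting $\rho$ makes no test a theorem, so it solves $\mathcal S$,
and there is a match by Lemma~\ref{lem:sound}. Conversely, given a match, take the
solution from Lemma~\ref{lem:complete}. Send $o$ to a non-theorem entailed by the
values of all tests, which exists by Lemma~\ref{lem:or}. This refutes $\rho$. So
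$\rho$ is admissible if and only if there is no match.
\end{proof}

\subsection{Adding the other multiplicatives}
Let $\MLL$ be classical multiplicative linear logic with the units $1$ and $\bot$.
By a \emph{fragment} of $\MLL$ we mean the set of its theorems in a given subset of
the connectives. The logic $\BCI$ is a fragment, and so is intuitionistic
multiplicative linear logic, with or without $1$ (see~\cite{Sch91}).

\begin{theorem}\label{thm:mll}
Let $L$ be a fragment of $\MLL$ containing $\ra$. A purely implicational rule is
admissible in $L$ if and only if it is admissible in $\BCI$. Hence, admissibility
in $L$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
A substitution refuting the rule in $\BCI$ refutes it in $L$, and one refuting it
in $L$ refutes it in $\MLL$. To close the circle we use Kolmogorov's translation.
All connectives of $\MLL$ are definable from $\ra$ and $\bot$, and in this language
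$\MLL$ is $\BCI$ together with the scheme $((A\ra\bot)\ra\bot)\ra A$
(cf.~\cite{Avr88}). For a new variable $z$ put
\[
p^K=(p\ra z)\ra z,\qquad\bot^K=z,\qquad(A\ra B)^K=A^K\ra B^K.
\]
Each $A^K$ has head $z$, so $(A^K\ra z)\ra z\vdash A^K$. Thus theorems of $\MLL$
translate to theorems of $\BCI$. Substituting $\bot$ for $z$ shows that
non-theorems translate to non-theorems. Since the translation commutes with $\ra$,
it carries a substitution refuting an implicational rule in $\MLL$ to one refuting
it in $\BCI$. The last claim follows from Theorem~\ref{thm:main} and the
decidability of $\MLL$.
\end{proof}

\begin{cor}
No fragment of $\MLL$ containing $\ra$, in particular neither $\BCI$ nor $\MLL$,
has a finite or even a recursively enumerable basis of admissible rules.
\end{cor}

\begin{proof}
Such a basis would make the set of admissible rules recursively enumerable, and a
$\Pi^0_1$-complete set is not.
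\end{proof}

\begin{thebibliography}{99}

\bibitem{Avr88} A.~Avron. The semantics and proof theory of linear logic.
\emph{Theoret. Comput. Sci.} 57:161--184, 1988.

\bibitem{Cha92} A.~V. Chagrov. A decidable modal logic with the undecidable
admissibility problem for inference rules. \emph{Algebra and Logic} 31:53--61,
1992.

\bibitem{CM10} P.~Cintula and G.~Metcalfe. Admissible rules in the
implication--negation fragment of intuitionistic logic. \emph{Ann. Pure Appl.
Logic} 162:162--171, 2010.

\bibitem{Die66} A.~Diego. \emph{Sur les alg\`ebres de Hilbert}. Gauthier-Villars,
Paris, 1966.

\bibitem{Gir87} J.-Y. Girard. Linear logic. \emph{Theoret. Comput. Sci.}
50:1--102, 1987.

\bibitem{HU79} J.~E. Hopcroft and J.~D. Ullman. \emph{Introduction to Automata
Theory, Languages, and Computation}. Addison-Wesley, 1979.

\bibitem{Jer15} E.~Je\v{r}\'abek. Blending margins: the modal logic K has nullary
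unification type. \emph{J. Logic Comput.} 25:1231--1240, 2015.

\bibitem{Kow14} T.~Kowalski. BCK is not structurally complete. \emph{Notre Dame J.
Form. Log.} 55:197--204, 2014.

\bibitem{KH16} T.~Kowalski and L.~Humberstone. An Abelian rule for BCI---and
variations. \emph{Notre Dame J. Form. Log.} 57:551--568, 2016.

\bibitem{KS26} T.~Kowalski and K.~S\l omczy\'nska. A generic construction of free
algebras in varieties of Hilbert algebras and Brouwerian semilattices.
arXiv:2607.18852, 2026.

\bibitem{MM91} N.~Mart\'{\i}-Oliet and J.~Meseguer. From Petri nets to linear
logic. \emph{Math. Structures Comput. Sci.} 1:69--101, 1991.

\bibitem{Paw26} P.~Pawlowski. Unification for modal logic K is undecidable. A
short note. arXiv:2612.01898, 2026.

\bibitem{Pru72} T.~Prucnal. On the structural completeness of some pure
implicational propositional calculi. \emph{Studia Logica} 30:45--50, 1972.

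\bibitem{Ryb97} V.~V. Rybakov. \emph{Admissibility of Logical Inference Rules}.
Elsevier, 1997.

\bibitem{Sch91} H.~Schellinx. Some syntactical observations on linear logic.
\emph{J. Logic Comput.} 1:537--559, 1991.

\bibitem{WZ08} F.~Wolter and M.~Zakharyaschev. Undecidability of the unification
and admissibility problems for modal and description logics. \emph{ACM Trans.
Comput. Log.} 9(4), 2008.

\bibitem{Wro86} A.~Wro\'nski. On factoring by compact congruences in algebras of
certain varieties related to the intuitionistic logic. \emph{Bull. Sect. Logic}
15:48--51, 1986.

\end{thebibliography}

\end{document}
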